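\documentclass[12pt,a4paper]{amsart}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sets omitting one distance]
{Sets omitting one distance\\ and the exponential failure of\\ the Larman-Rogers conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed subset of the unit ball of $\R^n$ that has no two points
at distance one and whose volume is $(1.0264\ldots-o(1))^n$ times that of
a ball of diameter one.
Hence a conjecture of Larman and Rogers, known to fail by a bounded factor,
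fails even on the exponential scale.
An exponential gain occurs in every ball and every sphere of radius
greater than $\sqrt3/2$.
Among sets with block structure, this threshold is sharp,
and our exponent is optimal unless the Chabauty-Shannon-Wyner bound
for spherical codes can be improved exponentially.
We also obtain a new upper bound for the chromatic numbers of spheres.
\end{abstract}

\keywords{forbidden distance, isodiametric inequality, isoperimetric inequality,
spherical code, chromatic number}

\maketitle

\section{Introduction}

The isodiametric inequality says that a ball is the largest set in which
all distances beyond a given one are missing.
Several classical problems ask how much of this survives,
inside a small ambient space, if only a single distance is forbidden.
Witsenhausen's problem \cite{Wit} on spherical sets without orthogonal pairs
is one of them.
Another is the conjecture of Larman-Rogers \cite{LR} from 1972,
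according to which a closed subset $A$ of the unit ball $B^n\subset\R^n$
with no two points at distance one satisfies $\vol A<2^{-n}\vol B^n$
(see also Kalai's survey \cite{Kal}).
De Oliveira Filho-Vallentin \cite{OV} disproved it by a set
made of two opposite pieces.
Such a set exceeds the conjectured bound by a factor of at most two,
and so it leaves open whether
\begin{equation} \label{eq:LR}
  \vol A\le\Bigl(\frac12+o(1)\Bigr)^n\vol B^n \qquad\text{as $n\to\infty$}.
\end{equation}
This is the form that matters for exponential estimates of densities and
measurable chromatic numbers of $\R^n$, and to our knowledge it has remained undecided.
We show that \eqref{eq:LR} is false.

We work in the ball and in the sphere at the same time.
From here on, $n\ge3$, the letter $X$ stands for either the closed unit ball $B^n$
or its boundary $S^{n-1}$, and $\mu$ is the uniform probability measure on $X$.
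Distances are Euclidean unless they are called angles.
We write the forbidden distance as $2q$ with $0<q<1$ and put $p:=\sqrt{1-q^2}$.

\begin{defn}[Block set]
  A Borel set $A\subset X$ is called a \emph{$2q$-block set}
  if it is partitioned into Borel sets, the \emph{blocks},
  such that $|x-y|<2q$ for $x,y$ in the same block
  and $|x-y|>2q$ for $x,y$ in different blocks.
\end{defn}

This is the block structure of Keleti-Matolcsi-de Oliveira Filho-Ruzsa \cite{KMOR}.
A $2q$-block set has finitely many nonempty blocks and omits the distance $2q$.
The simplest example is the cap
\[
D_q:=\{\;x\in X\mid x_1>p\;\},
\]
whose measure is $(q+o(1))^n$.  We set
\[
\gamma(q):=\frac{3\sqrt3}{2}\,q\,(1-q^2).
\]
This function increases from $0$ to $1$ on $[\,0,1/\sqrt3\,]$.
Here is our main theorem.

\begin{thm} \label{thm:main}
  If $0<q<1/\sqrt3$, then there exists a relatively open $2q$-block set $A\subset X$
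  such that
  \[
  \mu(A)\ge e^{-1}\,\gamma(q)^{2-n}\,\mu(D_q).
  \]
  In particular, for fixed $q$ and $n\to\infty$,
  \[
  \mu(A)\ge\left(\frac{2}{3\sqrt3\,(1-q^2)}-o(1)\right)^n,
  \]
  where the base is strictly greater than $q$.
\end{thm}

The case $q=1/2$ disproves \eqref{eq:LR}.

\begin{cor} \label{cor:LR}
  For every $n\ge3$ there exists a closed set $A\subset B^n$
  with no two points at distance one such that
  \[
  \frac{\vol A}{\vol B^n}\ge\frac{1}{30\sqrt n}\left(\frac{8}{9\sqrt3}\right)^n,
  \qquad \frac{8}{9\sqrt3}=0.5132\ldots.
  \]
\end{cor}

After rescaling, Theorem \ref{thm:main} applies to the unit distance
in a ball or a sphere of any radius $R>\sqrt3/2$.
On the unit sphere it says that, for any angle $\theta<\arccos(1/3)$,
a set omitting the angle $\theta$ can be exponentially larger than
a cap of angular diameter $\theta$.
The right angle of Witsenhausen's problem is outside this range.

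We next ask how far Theorem \ref{thm:main} is from being optimal.
Let $M(n,\varphi)$ be the largest number of points of $S^{n-1}$
with mutual angles at least $\varphi$, and let
\[
m(\varphi):=\limsup_{n\to\infty}M(n,\varphi)^{1/n}.
\]
The bound of Chabauty \cite{Cha}, Shannon \cite{Sha}, and Wyner \cite{Wyn}
reads $m(\varphi)\sin\varphi\ge1$ for $0<\varphi<\pi/2$,
and whether equality holds is a long-standing question.
Denote by $b(q)$ the upper limit, as $n\to\infty$, of the $n$-th root of
the supremum of $\mu(A)$ over all $2q$-block sets $A\subset X$.

\begin{thm} \label{thm:block}
  For both $X=B^n$ and $X=S^{n-1}$, the following hold.
  \begin{enumerate}
  \item If $q\ge1/\sqrt3$, then $b(q)=q$.
  \item If $q<1/\sqrt3$, then
  \[
  \frac{2}{3\sqrt3\,(1-q^2)}\le b(q)\le\frac{1}{\sqrt{1-2q^2}+\sqrt{2-2q^2}}.
  \]
  \item If $q<1/\sqrt3$ and $\varphi:=\arccos((1-3q^2)/2)$, then
  \[
  b(q)\le m(\varphi)\sin\varphi\cdot\frac{2}{3\sqrt3\,(1-q^2)}.
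  \]
  \end{enumerate}
\end{thm}

For the Larman-Rogers problem, (2) gives $0.5132\le b(1/2)\le0.5177$.
By (3), we have $b(1/2)=8/(9\sqrt3)$ unless there are spherical codes
with inner products at most $1/8$ that are exponentially larger than
the Chabauty-Shannon-Wyner bound.
We stress that Theorem \ref{thm:block} concerns only block sets.
We prove no upper bound for arbitrary measurable sets omitting a distance,
and we do not determine the true exponent in \eqref{eq:LR}.

Our construction also colors spheres.
Let $\chi(S^{n-1}(R))$ be the least number of colors for the sphere of radius $R$
such that any two points at distance one have different colors.

\begin{thm} \label{thm:chromatic}
  For any $R>\sqrt3/2$ we have
  \[
  \chi(S^{n-1}(R))\le
  \left(\frac{3\sqrt3}{2}\Bigl(1-\frac{1}{4R^2}\Bigr)+o(1)\right)^n
  \qquad\text{as $n\to\infty$},
  \]
  and the color classes can be taken to be Borel sets.
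\end{thm}

The best earlier bound that we know is due to Prosanov \cite{Pro}.
Its base is $2R$ for $R\le\sqrt5/2$
and $\sqrt{4-R^{-2}}+\sqrt{1-R^{-2}}$ for $R\ge\sqrt5/2$.
Ours is smaller for every $R>\sqrt3/2$ (see Section \ref{sec:appendix}).

\bigskip\noindent
{\bf Idea of proof of Theorem \ref{thm:main}.}
We place exponentially many copies of $D_q$ at random,
and remove from each of them the $q$-neighborhoods of all hyperplanes
bisecting its center and another center.
What remains is a block set.
Truncating round pieces by slabs goes back to Croft's planar construction \cite{Cro},
and the example in \cite{OV} has two pieces separated by one slab.
Shrunken Voronoi cells are used for colorings in \cite{LR,Pro},
and the random choice of centers is that of Shannon \cite{Sha}.

The point is that a slab usually cuts deeply into a cap
but removes only an exponentially small part of its measure.
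For a fixed point of a cap, we show in \S\ref{sec:random} that a second center
can remove the point only if its projection to a certain subspace of
codimension two has length at most $\gamma(q)$.
This event has probability $\gamma(q)^{n-2}$,
so that there is room for about $\gamma(q)^{2-n}$ caps.

Theorem \ref{thm:block} rests on \S\ref{sec:codes}.
There we enlarge each block by the isoperimetric inequality,
as is done in \cite{KMOR} by the Brunn-Minkowski inequality.
We allow the enlarged blocks to overlap and bound the multiplicity by a spherical code,
following the method of Blichfeldt \cite{Bli} and
Kabatiansky-Levenshtein \cite{KL} for packings.

\section{Preliminaries}

We collect standard facts on the sphere and the ball.
Let $\sigma$ be the uniform probability measure on $S^{n-1}$,
and let $v(t)$ be the $\sigma$-measure of a cap of angular radius $t$,
with $v(t):=1$ for $t\ge\pi$.
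For $E\subset S^{n-1}$, we denote by $U_h(E)$ the set of points
making an angle less than $h$ with some point of $E$.

\begin{thm}[L\'evy-Schmidt; see \cite{FLM}] \label{thm:Levy}
  If a Borel set $E\subset S^{n-1}$ satisfies $\sigma(E)=v(t)$ with $t>0$,
  then $\sigma(U_h(E))\ge v(t+h)$ for any $h>0$.
\end{thm}

\begin{thm}[Rankin \cite{Ran}] \label{thm:Rankin}
  We have $M(n,\pi/2)=2n$.
\end{thm}

\begin{lem} \label{lem:caps}
  \begin{enumerate}
  \item For $0<t\le\pi/2$,
  \[
  \frac{\sin^{n-1}t}{\pi n}\le v(t)\le\sin^{n-1}t.
  \]
  \item For $h>0$, the ratio $v(t)/v(t+h)$ is nondecreasing in $t>0$.
  \item If $X=B^n$, then
  \[
  \frac{(1-p)\,q^{n-1}}{\sqrt{2\pi n}}\le\mu(D_q)\le q^n.
  \]
  \end{enumerate}
  In particular, $\mu(D_q)^{1/n}\to q$ for both choices of $X$.
\end{lem}

\begin{proof}
  With $Z:=\int_0^\pi\sin^{n-2}s\,ds\le\pi$, we have
  \[
  v(t)=\frac{\sin^{n-1}t}{Z}\int_0^1\frac{u^{n-2}\,du}{\sqrt{1-u^2\sin^2t}}
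  \]
  for $t\le\pi/2$.
  The integral lies between $1/(n-1)$ and $Z/2$, which gives (1).

  The function $v$ is the distribution function of a log-concave density,
  hence is log-concave.  This gives (2).

  The solid cap $D_q$ lies in a ball of radius $q$.
  Up to a null set, it contains a cone of height $1-p$ over an
  $(n-1)$-dimensional ball of radius $q$.
  Now (3) follows from $\vol B^{n-1}/\vol B^n\ge\sqrt{n/(2\pi)}$,
  a consequence of the log-convexity of the gamma function.
\end{proof}

\begin{lem}[Archimedes] \label{lem:Arch}
  Let $P$ be the orthogonal projection onto a subspace of $\R^n$ of dimension $n-2$.
  Then, for $0\le t\le1$,
  \[
  \sigma(\{\;c\in S^{n-1}\mid |Pc|\le t\;\})=t^{n-2}.
  \]
\end{lem}

\begin{proof}
  Under $\sigma$, the variable $|Pc|^2$ has the beta distribution
  with parameters $(n-2)/2$ and $1$.
\end{proof}

\section{Caps Truncated by Random Bisectors} \label{sec:random}

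In this section we fix $q<1/\sqrt3$.
For distinct $c,c'\in S^{n-1}$, let
\[
w(c,c'):=\frac{c-c'}{|c-c'|}
\]
be the unit normal of their bisecting hyperplane.

\begin{defn}[Truncated caps]
  For a finite set $C\subset S^{n-1}$, a point $c\in C$, and $\eps\ge0$,
  let $A^\eps_c(C)$ be the set of $x\in X$ such that
  \[
  \ip{x}{c}>p+\eps
  \quad\text{and}\quad
  \ip{x}{w(c,c')}>q+\eps\ \ \text{for all $c'\in C\setminus\{c\}$}.
  \]
  We put $A^\eps(C):=\bigcup_{c\in C}A^\eps_c(C)$.
\end{defn}

The margin $\eps$ is needed only for Theorem \ref{thm:chromatic}.
Define
\begin{align*}
  K_\eps&:=\{\;(a,b)\mid a,b\ge0,\ a^2+b^2\le1,\ pa-qb\le q+\eps\;\},\\
  \gamma_\eps&:=\max_{(a,b)\in K_\eps}2a\sqrt{1-a^2-b^2}\ \in(\,0,1\,].
\end{align*}
Our goal is the next theorem, a pointwise form of Theorem \ref{thm:main}.

\begin{thm} \label{thm:random}
  Let $\eps\ge0$, let $N$ be a Poisson variable of mean $\gamma_\eps^{2-n}$,
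  and let $C$ consist of $N$ independent uniform points of $S^{n-1}$.
  Then, for any $x\in X$,
  \[
  \Prob(x\in A^\eps(C))\ge
  e^{-1}\gamma_\eps^{2-n}\,\sigma(\{\;c\mid\ip{x}{c}>p+\eps\;\}).
  \]
\end{thm}

We prepare three lemmas.

\begin{lem} \label{lem:isblock}
  The set $A^0(C)$ is a relatively open $2q$-block set with blocks $A^0_c(C)$, $c\in C$.
  It contains every point of $X$ at distance at most $\eps$ from a point of $A^\eps(C)$.
\end{lem}

\begin{proof}
  If $x\in A^0_c(C)$, then
  \[
  |x-pc|^2=|x|^2-2p\ip{x}{c}+p^2<1-p^2=q^2,
  \]
  so that any two points of $A^0_c(C)$ are at distance less than $2q$.
  Let $x\in A^0_c(C)$ and $y\in A^0_{c'}(C)$ with $c\ne c'$.
  Since $w(c',c)=-w(c,c')$,
  \[
  |x-y|\ge\ip{x}{w(c,c')}+\ip{y}{w(c',c)}>2q.
  \]
  The remaining claims hold because $A^\eps_c(C)$ is defined by finitely many
  strict inequalities for $1$-Lipschitz functions.
\end{proof}

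\begin{lem} \label{lem:gamma}
  We have $\gamma_0=\gamma(q)$, and $\gamma_\eps\to\gamma(q)$ as $\eps\to0+$.
\end{lem}

\begin{proof}
  Put $\kappa:=p/q$, so that $\kappa>\sqrt2$ and $1+\kappa^2=q^{-2}$.
  The last constraint in $K_0$ reads $b\ge\kappa a-1$.  Let
  \[
  g(a):=4a^2\bigl(1-a^2-(\kappa a-1)^2\bigr)=4a^3\bigl(2\kappa-(1+\kappa^2)a\bigr).
  \]
  On $[\,0,+\infty\,)$ it attains its maximum at
  $a_*:=3\kappa/(2(1+\kappa^2))$, and
  \[
  g(a_*)=\frac{27\kappa^4}{4(1+\kappa^2)^3}=\frac{27}{4}\,p^4q^2=\gamma(q)^2.
  \]
  Take any $(a,b)\in K_0$.
  If $a\ge1/\kappa$, then $b^2\ge(\kappa a-1)^2$ and so
  $4a^2(1-a^2-b^2)\le g(a)$.
  If $a<1/\kappa$, then, since $1/\kappa<1/\sqrt2$,
  \[
  4a^2(1-a^2-b^2)\le4a^2(1-a^2)\le4\kappa^{-2}(1-\kappa^{-2})=g(1/\kappa).
  \]
  Hence $\gamma_0\le\gamma(q)$.
  From $\kappa^2>2$ we get $\kappa a_*>1$.
  Together with $g(a_*)>0$, this shows that $(a_*,\kappa a_*-1)\in K_0$,
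  and so $\gamma_0=\gamma(q)$.

  The compact sets $K_\eps$ decrease to $K_0$ as $\eps\to0+$,
  which yields the convergence.
\end{proof}

\begin{lem} \label{lem:bad}
  Let $c\in S^{n-1}$ and $x\in B^n$ satisfy $\ip{x}{c}\ge p$.  Then
  \[
  \sigma(\{\;c'\ne c\mid\ip{x}{w(c,c')}\le q+\eps\;\})\le\gamma_\eps^{n-2}.
  \]
\end{lem}

\begin{proof}
  Write $x=p'c+q'u$ with a unit vector $u\perp c$ and $q'\ge0$.
  We have $p'\ge p$, and $|x|\le1$ implies $q'\le q$.
  Let $P$ be the orthogonal projection onto $\{c,u\}^\perp$.

  Take $c'\ne c$ and put $w:=w(c,c')$, $a:=\ip{w}{c}$, and $b:=|\ip{w}{u}|$.
  Since $\ip{c-c'}{c}=|c-c'|^2/2$, we have $a=|c-c'|/2>0$ and $c'=c-2aw$.
  Therefore,
  \begin{equation} \label{eq:proj}
    |Pc'|=2a|Pw|=2a\sqrt{1-a^2-b^2}.
  \end{equation}
  On the other hand,
  \[
  \ip{x}{w}\ge p'a-q'b\ge pa-qb.
  \]
  If $\ip{x}{w}\le q+\eps$, then $(a,b)\in K_\eps$,
  and \eqref{eq:proj} gives $|Pc'|\le\gamma_\eps$.
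  As $P$ does not depend on $c'$, Lemma \ref{lem:Arch} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
  Put $\beta:=\gamma_\eps^{n-2}$ and $s:=\sigma(\{\,c\mid\ip{x}{c}>p+\eps\,\})$.
  Condition on $N=k\ge1$ and call the points $c_1,\dots,c_k$.
  They are almost surely distinct.
  Given $c_i$ with $\ip{x}{c_i}>p+\eps$, the $k-1$ events
  $\ip{x}{w(c_i,c_j)}>q+\eps$, $j\ne i$, are independent,
  and each has probability at least $1-\beta$ by Lemma \ref{lem:bad}.
  The sets $A^\eps_{c_i}(C)$ are mutually disjoint by Lemma \ref{lem:isblock},
  so that
  \[
  \Prob(x\in A^\eps(C)\mid N=k)\ge ks(1-\beta)^{k-1}.
  \]
  Averaging over $k$, we arrive at
  \[
  \Prob(x\in A^\eps(C))
  \ge s\sum_{k=1}^\infty e^{-1/\beta}\,\frac{\beta^{-k}}{k!}\,k(1-\beta)^{k-1}
  =\frac{s}{e\beta}. \qedhere
  \]
\end{proof}

\section{Block Sets and Spherical Codes} \label{sec:codes}

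In this section $q\in(\,0,1\,)$ is arbitrary and $\alpha:=\arcsin q$.
All the upper bounds in Theorem \ref{thm:block} come from one estimate.

\begin{prop} \label{prop:codes}
  Let $\varphi,h\in(\,0,\pi/2\,]$ satisfy $\sin h\,\sin(\varphi/2)\le q$.
  Then any $2q$-block set $A\subset X$ satisfies
  \[
  \mu(A)\le\frac{n\,M(n+1,\varphi)\,q^{n-1}}{v(\alpha+h)}.
  \]
\end{prop}

We first bound the overlap of the enlarged blocks.

\begin{lem} \label{lem:mult}
  Let $\varphi$ and $h$ be as above, and let $A_i$ be the blocks of
  a $2q$-block set in $S^{n-1}$.
  Then no point of $S^{n-1}$ belongs to more than $M(n+1,\varphi)$
  of the sets $U_h(A_i)$.
\end{lem}

\begin{proof}
  Suppose that $y\in U_h(A_i)$ for $i=1,\dots,k$,
  and pick $x_i\in A_i$ with $\ip{x_i}{y}>\cos h$.
  Put $r:=q/\sin(\varphi/2)$ and $z_i:=x_i-(\cos h)\,y$.
  Then $|z_i|\le\sin h\le r$.
  The points
  \[
  \bigl(z_i,\sqrt{r^2-|z_i|^2}\bigr),\qquad i=1,\dots,k,
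  \]
  lie on the sphere of radius $r$ in $\R^{n+1}$.
  Their mutual distances are at least $|x_i-x_j|>2q=2r\sin(\varphi/2)$,
  so that their mutual angles exceed $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codes}]
  Write $M:=M(n+1,\varphi)$.

  Let $X=S^{n-1}$, and let $A_i$ be a block with $\sigma(A_i)=v(t_i)>0$.
  Any two points of $A_i$ make an angle less than $2\alpha$,
  so that $U_{\pi/2-\alpha}(A_i)$ is disjoint from its antipodal image.
  Theorem \ref{thm:Levy} yields $v(t_i+\pi/2-\alpha)\le1/2$, that is, $t_i\le\alpha$.
  By Lemma \ref{lem:caps}(2) and Theorem \ref{thm:Levy},
  \[
  \sigma(A_i)\le\frac{v(\alpha)}{v(\alpha+h)}\,v(t_i+h)
  \le\frac{v(\alpha)}{v(\alpha+h)}\,\sigma(U_h(A_i)).
  \]
  We sum over $i$ and apply Lemmas \ref{lem:mult} and \ref{lem:caps}(1) to get
  \begin{equation} \label{eq:sphere}
    \sigma(A)\le\frac{M\,q^{n-1}}{v(\alpha+h)}.
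  \end{equation}

  Let $X=B^n$, and put $A(\rho):=\{\,x\in S^{n-1}\mid\rho x\in A\,\}$ for $0<\rho\le1$.
  If $\rho>q$, then $A(\rho)$ is a $(2q/\rho)$-block set,
  and the hypothesis on $\varphi$ and $h$ holds with $q/\rho$ in place of $q$.
  Since $\arcsin(q/\rho)\ge\alpha$, \eqref{eq:sphere} gives
  \[
  \sigma(A(\rho))\le\frac{M\,(q/\rho)^{n-1}}{v(\alpha+h)}.
  \]
  This also holds for $\rho\le q$, where the right-hand side is at least one.
  It remains to integrate against $n\rho^{n-1}\,d\rho$ over $(\,0,1\,]$.
\end{proof}

\section{Proof of Main Theorems}

We now deduce the results of the introduction from
Theorem \ref{thm:random} and Proposition \ref{prop:codes}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $C$ be as in Theorem \ref{thm:random} with $\eps=0$.
  By Fubini's theorem, the rotation invariance of $\mu$, and Lemma \ref{lem:gamma},
  \begin{align*}
  \E\,\mu(A^0(C))
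  &\ge e^{-1}\gamma(q)^{2-n}\int_X\sigma(\{\,c\mid\ip{x}{c}>p\,\})\;d\mu(x)\\
  &=e^{-1}\gamma(q)^{2-n}\mu(D_q).
  \end{align*}
  For some realization of $C$, the measure of $A:=A^0(C)$ is at least this expectation.
  By Lemma \ref{lem:isblock}, $A$ is a relatively open $2q$-block set.
  The asymptotic statement follows from Lemma \ref{lem:caps}
  and $q/\gamma(q)=2/(3\sqrt3\,(1-q^2))$, with $\gamma(q)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LR}]
  For $q=1/2$ we have $p=\sqrt3/2$ and $\gamma(q)=9\sqrt3/16$.
  By Theorem \ref{thm:main} and Lemma \ref{lem:caps}(3),
  there is a Borel set in $B^n$ omitting the distance one, of measure at least
  \[
  \frac{243}{256\,e}\cdot\frac{2-\sqrt3}{\sqrt{2\pi n}}
  \left(\frac{8}{9\sqrt3}\right)^n
  >\frac{0.037}{\sqrt n}\left(\frac{8}{9\sqrt3}\right)^n.
  \]
  Since $0.037>1/30$, the inner regularity of $\mu$ provides a closed subset
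  as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
  The lower bounds in (1) and (2) are given by $D_q$ and by
  Theorem \ref{thm:main}, respectively.
  If $\varphi$ and $h$ are as in Proposition \ref{prop:codes}
  and $\alpha+h\le\pi/2$, then Lemma \ref{lem:caps}(1) shows that
  \begin{equation} \label{eq:rate}
    b(q)\le\frac{q\,m(\varphi)}{\sin(\alpha+h)}.
  \end{equation}
  Note that $m(\pi/2)=1$ by Theorem \ref{thm:Rankin}.

  For (1), take $\varphi:=\pi/2$ and $h:=\pi/2-\alpha$.
  The hypothesis of Proposition \ref{prop:codes} reads $p\le\sqrt2\,q$,
  which is the assumption $q\ge1/\sqrt3$.
  So \eqref{eq:rate} gives $b(q)\le q$.

  For (2), take $\varphi:=\pi/2$ and $h:=\arcsin(\sqrt2\,q)$.
  Since $\sqrt2\,q<p$, we have $\alpha+h<\pi/2$, and
  \[
  \sin(\alpha+h)=q\bigl(\sqrt{1-2q^2}+\sqrt2\,p\bigr).
  \]

  For (3), put $s:=\sin(\varphi/2)$.
  Then $s^2=q^2+p^2/4$ and $\cos(\varphi/2)=\sqrt3\,p/2$,
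  so that $\sin\varphi=\sqrt3\,ps$.
  Define $h$ by $\sin h=q/s$ and $\cos h=p/(2s)$.  We have
  \[
  \cos(\alpha+h)=\frac{p^2-2q^2}{2s}>0,
  \qquad
  \sin(\alpha+h)=\frac{3pq}{2s}=\frac{\gamma(q)}{\sin\varphi}.
  \]
  In both cases, substitution into \eqref{eq:rate} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chromatic}]
  After rescaling, we have to color $X=S^{n-1}$ with forbidden distance $2q$,
  where $q:=1/(2R)<1/\sqrt3$.
  Fix $0<\eps<1-p$ and take an $\eps$-net $Y$ of $S^{n-1}$
  with at most $(3/\eps)^n$ points.  Put
  \[
  \delta:=e^{-1}\gamma_\eps^{2-n}\,v(\arccos(p+\eps)),
  \qquad
  L:=\left\lfloor\frac{n\log(3/\eps)}{\delta}\right\rfloor+1,
  \]
  and let $C_1,\dots,C_L$ be independent copies of the random set in
  Theorem \ref{thm:random}.
  A given point lies in $A^\eps(C_j)$ with probability at least $\delta$.
  Hence the probability that $A^\eps(C_1),\dots,A^\eps(C_L)$ fail to cover $Y$
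  is at most $(3/\eps)^ne^{-\delta L}<1$.

  Fix a realization for which they cover $Y$.
  By Lemma \ref{lem:isblock}, the open sets $A^0(C_1),\dots,A^0(C_L)$
  cover $S^{n-1}$, and each of them omits the distance $2q$.
  We color a point by the least $j$ such that it lies in $A^0(C_j)$.
  This is a Borel coloring with at most $L$ colors, and Lemma \ref{lem:caps}(1) gives
  \[
  \limsup_{n\to\infty}L^{1/n}\le\frac{\gamma_\eps}{\sqrt{1-(p+\eps)^2}}.
  \]
  By Lemma \ref{lem:gamma}, the right-hand side tends to
  $\gamma(q)/q=(3\sqrt3/2)(1-1/(4R^2))$ as $\eps\to0+$.
\end{proof}

\section{Appendix: Comparison of Chromatic Bounds} \label{sec:appendix}

We check that the base in Theorem \ref{thm:chromatic} is smaller than Prosanov's.
It equals $2R\,\gamma(1/(2R))$, which is less than $2R$ for $R>\sqrt3/2$.
For $R\ge\sqrt5/2$, put $u:=R^{-2}\in(\,0,4/5\,]$.
The difference
\[
\sqrt{4-u}+\sqrt{1-u}-\frac{3\sqrt3}{2}\Bigl(1-\frac u4\Bigr)
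\]
is concave in $u$.
Its values at $u=0$ and $u=4/5$ are $3-3\sqrt3/2$ and $\sqrt5-6\sqrt3/5$.
Both are positive, and so the difference is positive on the whole interval.

\begin{thebibliography}{99}

\bibitem{Bli}
H.~F. Blichfeldt,
\emph{The minimum value of quadratic forms, and the closest packing of spheres},
Math. Ann. \textbf{101} (1929), 605--608.

\bibitem{Cha}
C. Chabauty,
\emph{R\'esultats sur l'empilement de calottes \'egales sur une p\'erisph\`ere
de $\R^n$ et correction \`a un travail ant\'erieur},
C. R. Acad. Sci. Paris \textbf{236} (1953), 1462--1464.

\bibitem{Cro}
H.~T. Croft,
\emph{Incidence incidents},
Eureka \textbf{30} (1967), 22--26.

\bibitem{FLM}
T. Figiel, J. Lindenstrauss, and V.~D. Milman,
\emph{The dimension of almost spherical sections of convex bodies},
Acta Math. \textbf{139} (1977), 53--94.

\bibitem{KL}
G.~A. Kabatiansky and V.~I. Levenshtein,
\emph{Bounds for packings on a sphere and in space},
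Problems Inform. Transmission \textbf{14} (1978), 1--17.

\bibitem{Kal}
G. Kalai,
\emph{Some old and new problems in combinatorial geometry I: around Borsuk's problem},
Surveys in Combinatorics 2015, Cambridge Univ. Press, 2015, 147--174.

\bibitem{KMOR}
T. Keleti, M. Matolcsi, F.~M. de Oliveira Filho, and I.~Z. Ruzsa,
\emph{Better bounds for planar sets avoiding unit distances},
Discrete Comput. Geom. \textbf{55} (2016), 642--661.

\bibitem{LR}
D.~G. Larman and C.~A. Rogers,
\emph{The realization of distances within sets in Euclidean space},
Mathematika \textbf{19} (1972), 1--24.

\bibitem{OV}
F.~M. de Oliveira Filho and F. Vallentin,
\emph{A counterexample to a conjecture of Larman and Rogers on sets avoiding distance 1},
Mathematika \textbf{65} (2019), 785--787.

\bibitem{Pro}
R. Prosanov,
\emph{Chromatic numbers of spheres},
Discrete Math. \textbf{341} (2018), 3123--3133.

\bibitem{Ran}
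R.~A. Rankin,
\emph{The closest packing of spherical caps in $n$ dimensions},
Proc. Glasgow Math. Assoc. \textbf{2} (1955), 139--144.

\bibitem{Sha}
C.~E. Shannon,
\emph{Probability of error for optimal codes in a Gaussian channel},
Bell System Tech. J. \textbf{38} (1959), 611--656.

\bibitem{Wit}
H.~S. Witsenhausen,
\emph{Spherical sets without orthogonal point pairs},
Amer. Math. Monthly \textbf{81} (1974), 1101--1102.

\bibitem{Wyn}
A.~D. Wyner,
\emph{Capabilities of bounded discrepancy decoding},
Bell System Tech. J. \textbf{44} (1965), 1061--1122.

\end{thebibliography}

\end{document}
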